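\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\uHom}{\operatorname{\underline{Hom}}}
\newcommand{\uEnd}{\operatorname{\underline{End}}}
\newcommand{\uExt}{\operatorname{\underline{Ext}}}
\newcommand{\RuHom}{\operatorname{R\underline{Hom}}}
\newcommand{\GrMod}{\operatorname{GrMod}}
\newcommand{\grmod}{\operatorname{grmod}}
\newcommand{\fmod}{\operatorname{mod}}
\newcommand{\Tails}{\operatorname{Tails}}
\newcommand{\tails}{\operatorname{tails}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\GrAut}{\operatorname{GrAut}}
\newcommand{\HSL}{\operatorname{HSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\add}{\operatorname{add}}
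\newcommand{\proj}{\operatorname{proj}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Direct Proof of the Mori--Ueyama Criterion]
{A Direct Proof of the Mori--Ueyama Criterion for Ample Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a noetherian AS-regular algebra of dimension at least $2$, and $G$ a
finite group of graded automorphisms of homological determinant $1$ whose order
is invertible in the base field. Mori and Ueyama characterized the ampleness of
$G$ in two ways: $S*G/(e)$ is finite dimensional, or $S^G$ is a graded isolated
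singularity and the natural map $S*G\to\uEnd_{S^G}(S)$ is bijective. We give a
short proof which needs neither Calabi--Yau algebras nor the theory of maximal
Cohen--Macaulay modules. It shows in addition that the bijectivity requirement
is redundant, so that $G$ is ample exactly when $S^G$ is a graded isolated
singularity. We also recover their equivalence
$\cD^b(\tails S^G)\cong\cD^b(\fmod (\nabla S)*G)$.
\end{abstract}

\maketitle

\section{Introduction}

When a finite subgroup $G\leq\SL(d,k)$ acts on a polynomial algebra $S$ in
characteristic $0$, the skew group algebra detects whether $S^G$ is an isolated
singularity. This happens precisely when $S*G/(e)$ is finite dimensional, where
$e$ is the averaging idempotent. Mori and Ueyama found a noncommutative version
of this fact. For a noetherian AS-regular algebra $S$ of dimension $d\geq2$ and
a finite subgroup $G\leq\HSL(S)$ of order invertible in $k$, their main theorem
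\cite[Theorem 3.10]{MU} asserts the equivalence of three conditions:
(1) $G$ is ample for $S$;
(2) $S^G$ is a graded isolated singularity and the Auslander map
$\Phi:S*G\to\uEnd_{S^G}(S)$ is an isomorphism;
(3) $S*G/(e)$ is finite dimensional.

The original proof of (1) $\Rightarrow$ (2) passes through the skew Calabi--Yau
property of $S*G$ and the theory of AS-regular algebras over $kG$ from
\cite{MM}. It is now understood that (1) $\Leftrightarrow$ (3) $\Rightarrow$ (2)
is a matter of Morita contexts and depth; see He, Van Oystaeyen and Zhang
\cite{HVZ}, and also \cite{Bu,BHZ,CLW}. The difficult implication is
(2) $\Rightarrow$ (3). In \cite{MU}, one uses the theorem of J{\o}rgensen and
Zhang \cite{JZ} that $S^G$ is AS-Gorenstein, views $S$ as a maximal
Cohen--Macaulay $S^G$-module, and embeds $S*G/(e)$ in its stable endomorphism
algebra. The latter is finite dimensional by the Auslander--Reiten duality and a
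finiteness result of \cite{U}. The shortest alternative known to us replaces
this last step by a lemma of He and Ye \cite[Lemma 3.1]{HY}. That route still
needs \cite{JZ}, the duality theory which provides free coresolutions of maximal
Cohen--Macaulay modules, and the finite dimensionality of high Ext groups over
an AS-Gorenstein graded isolated singularity.

In this paper, we prove (2) $\Rightarrow$ (3) by following a single extension
class. If $S^G$ is a graded isolated singularity, then the class defined by a
long enough piece of a free $S^G$-resolution of $S$ vanishes on some truncation
$S_{\geq m}$. Left multiplication by $s\in S_{\geq m}$ takes values in
$S_{\geq m}$, so it kills this class. It therefore factors through a free
module, and this puts $s$ in $(e)+\Ker\Phi$ (Theorem \ref{thm.key}). The
argument requires only the value of $\RuHom_{S^G}(S,S^G)$, which we find by
Nakayama's lemma. Beyond general homological algebra, the whole proof quotes one
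result, namely the description \eqref{eq.AZ} of Ext groups in $\Tails$ as direct
limits.

A few more lines show that $\Ker\Phi=0$. Hence the condition on $\Phi$ can be
deleted from (2) (Theorem \ref{thm.main}). This was known whenever $\Phi$ is
known to be bijective for every $G\leq\HSL(S)$, as it is in characteristic $0$
for $S$ of dimension $2$ \cite{CKWZ}, for $S$ satisfying a polynomial identity
\cite{Z}, and for $S$ Koszul and GK-Cohen--Macaulay \cite{LZ}. We have not found
the general statement in the literature. At the end of the paper, we deduce the
derived equivalence \cite[Theorem 3.14]{MU} (Theorem \ref{thm.tilt}).

\subsection{Terminology and Notation}

Let $k$ be a field and $A$ a noetherian, locally finite, $\mathbb N$-graded
$k$-algebra. Modules are graded right modules unless we say otherwise. They form
the category $\GrMod A$, with morphisms of degree $0$, and the finitely
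generated ones form $\grmod A$. We put $M(j)_i=M_{i+j}$,
$\uExt^i_A(M,N)=\bigoplus_j\Ext^i_A(M,N(j))$ and $DM=\uHom_k(M,k)$.

Let $\pi:\GrMod A\to\Tails A$ be the quotient by the modules which are unions of
finite dimensional submodules. The noetherian objects of the locally noetherian
category $\Tails A$ form the category $\tails A$. It is obtained from $\grmod A$
by inverting the morphisms with finite dimensional kernel and cokernel, which we
call \emph{tail isomorphisms}. Ext groups between objects of $\tails A$ are taken
in $\Tails A$, and depend only on the abelian category $\tails A$. By
\cite[Proposition 7.2]{AZ},
\begin{equation}\label{eq.AZ}
\Ext^i_{\Tails A}(\pi M,\pi N)\cong\varinjlim_m\Ext^i_A(M_{\geq m},N)
\qquad(M,N\in\grmod A,\ i\geq0),
\end{equation}
where the transition maps are the restrictions.

\begin{definition}[\cite{U}]
The algebra $A$ is a \emph{graded isolated singularity} if $\gldim(\tails A)$ is
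finite, that is, if the groups \eqref{eq.AZ} vanish for all $i$ beyond a bound
independent of $M$ and $N$.
\end{definition}

\begin{definition}
A graded algebra $S$ with $S_0=k$ is \emph{AS-regular} of dimension $d$ and
Gorenstein parameter $\ell$ if $\gldim S=d<\infty$ and, on either side,
$\uExt^d_S(k,S)\cong k(\ell)$ and $\uExt^i_S(k,S)=0$ for $i\neq d$.
\end{definition}

The group $\GrAut S$ of graded automorphisms acts on the line $\uExt^d_S(k,S)$,
and $\HSL(S)$ denotes the kernel of this action. This is the group of
automorphisms of homological determinant $1$ used in \cite{JZ,MU}. Indeed, the
homological determinant is defined there as the inverse of the scalar by which
an automorphism acts on the component of degree $-\ell$ of
$\varinjlim_m\uExt^d_S(S/S_{\geq m},S)$, and this component is $\uExt^d_S(k,S)$.

\subsection{Conventions on Skew Group Algebras}

From now on, $S$ is a noetherian AS-regular algebra of dimension $d\geq2$ and
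Gorenstein parameter $\ell$, and $G\leq\GrAut S$ is a finite subgroup whose order
is invertible in $k$. We set
$$R=S^G,\qquad B=S*G,\qquad e=\frac1{|G|}\sum_{g\in G}g\in B,\qquad
\rho:S\to R,\quad \rho(t)=\frac1{|G|}\sum_{g\in G}g(t).$$
In $B$ we have $gs=g(s)g$, $ge=e=eg$ and $ese=\rho(s)e$. We may therefore
identify $eBe=Re$ with $R$, and each of $Be=Se$ and $eB=eS$ with $S$. The
Auslander map
$$\Phi:B\to\uEnd_R(S),\qquad \Phi(sg)(t)=sg(t)$$
is then the action of $B$ on $Be$ by left multiplication. Since $be=\Phi(b)(e)$,
we have $(\Ker\Phi)e=0$. The algebra $B$ is free of finite rank over $S$ on both
sides, so it is noetherian.

\begin{lemma}\label{lem.basic}
\leavevmode
\begin{enumerate}
\item If $M\in\grmod B$, then $Me$ is a noetherian $R$-module, and likewise for
left modules. In particular, $R$ is noetherian and $S$ is finitely generated
over $R$ on both sides.
\item $\uExt^i_B(M,N)\cong\uExt^i_S(M,N)^G$ for $M,N\in\GrMod B$. In particular,
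graded $B$-modules have projective dimension at most $d$.
\item If $T\in\GrMod B$ is killed by some $B_{\geq m}$, then $\uExt^i_B(T,B)=0$
for $i\neq d$, and so for $i=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An $R$-submodule $N\subseteq Me$ is recovered from the $B$-submodule
$NB\subseteq M$ as $N=NBe$. For the last assertion, take $M=eB$ and $M=B$, and
argue symmetrically on the left.

(2) We have $\uHom_B(M,N)=\uHom_S(M,N)^G$, the functor $(-)^G$ is exact, and
projective $B$-modules are projective over $S$.

(3) The $S$-submodules $TS_{\geq j}$ form a finite filtration of $T$ whose
factors are direct sums of shifts of $k$. Hence $\uExt^i_S(T,B)=0$ for $i\neq d$,
and (2) applies.
\end{proof}

\begin{definition}[\cite{MU}]
The group $G$ is \emph{ample} for $S$ if the exact functor
$(-)e:\grmod B\to\grmod R$ induces an equivalence $\tails B\to\tails R$.
\end{definition}

\section{Ampleness}

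This section contains the implications which do not involve the homological
determinant. The results are known, and the arguments are of the kind found in
\cite{Bu,HVZ,BHZ}, reduced to what our situation requires.

\begin{theorem}\label{thm.ample}
The group $G$ is ample for $S$ if and only if $B/(e)$ is finite dimensional.
\end{theorem}

\begin{proof}
The functor $F=(-)e$ kills $B/(e)$. If $G$ is ample, then $\pi(B/(e))=0$, so
$B/(e)$ is finite dimensional.

Conversely, let $B/(e)$ be finite dimensional. If $M\in\grmod B$ and $FM$ is
finite dimensional, then $M_{\geq m}e=0$ for some $m$. Thus $M_{\geq m}$ is a
finitely generated $B/(e)$-module, and $M$ is finite dimensional. Since $F$ is
exact, it follows that a morphism $u$ is a tail isomorphism if and only if $Fu$
is one. The functor $L=-\otimes_ReB:\grmod R\to\grmod B$ satisfies $FL\cong\id$,
so it also preserves tail isomorphisms. The multiplication map $LFM\to M$ is a
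tail isomorphism, because $F$ sends it to an isomorphism. Hence $F$ and $L$
induce quasi-inverse equivalences between $\tails B$ and $\tails R$.
\end{proof}

\begin{theorem}\label{thm.aus}
If $B/(e)$ is finite dimensional, then $R$ is a graded isolated singularity and
$\Phi$ is an isomorphism of graded algebras.
\end{theorem}

\begin{proof}
By Theorem \ref{thm.ample}, \eqref{eq.AZ} and Lemma \ref{lem.basic}(2), we have
$\gldim(\tails R)=\gldim(\tails B)\leq d$.

Make $E=\uEnd_R(Be)$ a right $B$-module by $fb=f\circ\Phi(b)$, so that $\Phi$ is
$B$-linear. For $f\in E$ and $x\in Be$, we have $ex\in eBe$, so
$(fe)(x)=f(ex)=f(e)x$. In other words, $fe=\Phi(f(e))$. Thus $\Coker\Phi$, like
$\Ker\Phi$, is killed by $e$. Both are then killed by $(e)$, which contains some
$B_{\geq m}$. By Lemma \ref{lem.basic}(3) with $i=0$ and $i=1$, we get
$\Ker\Phi=0$ and $E=\Phi(B)\oplus C$ for a submodule $C$ with $Ce=0$. If $f\in C$,
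then $f(be)=(fbe)(e)=0$ for all $b\in B$. Hence $C=0$.
\end{proof}

\section{Graded Isolated Singularities}

We now prove the converse of Theorem \ref{thm.aus} for $G\leq\HSL(S)$, and then
turn to derived categories.

\subsection{Duality over the Fixed Subalgebra}

The two lemmas below can be deduced from \cite[Theorem 3.3]{JZ} and local
duality, but we prove them directly. The first is the only place where the
homological determinant enters. The second uses the isomorphism which underlies
J{\o}rgensen's Auslander--Buchsbaum formula \cite{J}.

\begin{lemma}\label{lem.k}
If $G\leq\HSL(S)$, then $\uExt^d_R(k,R)\cong k(\ell)$ and $\uExt^i_R(k,R)=0$ for
$i\neq d$.
\end{lemma}

\begin{proof}
Let $T$ be a finite dimensional $B$-module. By Lemma \ref{lem.basic}(3),
$\uExt^p_B(T,eB)=0$ for $p\neq d$. We claim that
\begin{equation}\label{eq.T}
\uExt^d_B(T,eB)\cong D(Te)(\ell)
\end{equation}
as graded vector spaces. Both sides are exact in $T$, so we may assume that $T$
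is concentrated in one degree. By Lemma \ref{lem.basic}(2), the left side is then
$\uHom_k(T,\uExt^d_S(k,S))^G$. This is $D(Te)(\ell)$, because $G$ acts trivially
on $\uExt^d_S(k,S)\cong k(\ell)$.

Let $P$ be a resolution of $k$ by finitely generated free $R$-modules. The
isomorphism $\uHom_R(P,R)\cong\uHom_B(P\otimes_ReB,eB)$ gives a spectral sequence
$$E_2^{pq}=\uExt^p_B(T_q,eB)\Longrightarrow\uExt^{p+q}_R(k,R),
\qquad T_q=\Tor^R_q(k,eB).$$
Each $T_q$ is finite dimensional by Lemma \ref{lem.basic}(1), and
$T_qe=\Tor^R_q(k,R)$ is $k$ for $q=0$ and zero otherwise. By \eqref{eq.T}, the
only nonzero term is $E_2^{d,0}\cong k(\ell)$.
\end{proof}

We regard $\uHom_R(S,R)$ as a right $S$-module by $(fs)(t)=f(st)$.

\begin{lemma}\label{lem.dual}
If $G\leq\HSL(S)$ and $R$ is a graded isolated singularity, then
$\uExt^i_R(S,R)=0$ for $i>0$, and $\uHom_R(S,R)$ is a free $S$-module with basis
$\rho$.
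\end{lemma}

\begin{proof}
Put $X=\RuHom_R(S,R)\in\cD(\GrMod S)$. For $i>d$, Lemma \ref{lem.k} gives
$\uExt^i_R(S/S_{\geq m},R)=0$, so $\uExt^i_R(S,R)$ embeds in every
$\uExt^i_R(S_{\geq m},R)$. By \eqref{eq.AZ}, it vanishes for $i\gg0$. Each
$\uExt^i_R(S,R)$ is zero in sufficiently negative degrees, since $S$ has a
resolution by finitely generated free $R$-modules. Therefore $X$ has a minimal
free resolution $Q$ over $S$.

The $S$-module $k$ has a finite resolution by finitely generated free modules,
and $\RuHom_S(k,S)\cong k(\ell)[-d]$. Using adjunction and Lemma \ref{lem.k}, we
obtain
$$X\lotimes_Sk(\ell)[-d]\cong\RuHom_S(k,X)\cong\RuHom_R(k,R)\cong k(\ell)[-d].$$
The complex $Q\otimes_Sk$ has zero differential, so it is just $k$, in
cohomological and internal degree $0$. Hence $X\cong Q\cong S$. Finally, $\rho$
is a nonzero element of degree $0$ in $\uHom_R(S,R)\cong S$, so it is a basis.
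\end{proof}

\subsection{The Criterion for Ampleness}

Part (1) of the next theorem is the heart of the paper, and it already completes
the proof of the theorem of Mori and Ueyama. Part (2) serves only to remove their
condition on $\Phi$. Its proof adapts the idea of Hartshorne's connectedness
theorem \cite{H}. Central idempotents of smash products are put to a related use
in \cite[Section 4.1]{LZ}.

\begin{theorem}\label{thm.key}
If $G\leq\HSL(S)$ and $R$ is a graded isolated singularity, then
\begin{enumerate}
\item $B_{\geq m}\subseteq(e)+\Ker\Phi$ for some $m$, and
\item $\Ker\Phi=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose exact sequences $0\to\Omega_{j+1}\to P_j\to\Omega_j\to0$ in $\grmod R$
with $\Omega_0=S$ and $P_j$ free, and fix $n>\gldim(\tails R)$. Let $\delta$ be
the composite of the connecting maps
$$\uHom_R(S,S)\to\uExt^1_R(S,\Omega_1)\to\uExt^2_R(S,\Omega_2)\to\cdots\to
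\uExt^n_R(S,\Omega_n).$$
Every map after the first is injective, because $\uExt^j_R(S,P_j)=0$ for $j>0$ by
Lemma \ref{lem.dual}. So $\Ker\delta$ consists of the endomorphisms of $S$ which
lift to $P_0$.

By \eqref{eq.AZ}, the class $\delta(\id_S)$ restricts to zero on some
$S_{\geq m}$. Let $s\in S_{\geq m}$ be homogeneous. The $R$-linear map
$\Phi(s):t\mapsto st$ factors through the inclusion $S_{\geq m}\subseteq S$, so
naturality of the connecting maps gives
$$\delta(\Phi(s))=\Phi(s)^*\,\delta(\id_S)=0.$$
Thus $\Phi(s)$ lifts to $P_0$. In coordinates, there are finitely many
$u_i\in S$ and $f_i\in\uHom_R(S,R)$ with $st=\sum_iu_if_i(t)$ for all $t\in S$.
By Lemma \ref{lem.dual}, $f_i(t)=\rho(v_it)$ for some $v_i\in S$. Therefore
$$\Phi(s)=\Phi\Big(\sum_iu_i\,e\,v_i\Big).$$
The ideal $(e)+\Ker\Phi$ thus contains $S_{\geq m}$, and hence $B_{\geq m}$.

(2) Write $I=(e)$ and $K=\Ker\Phi$. We know that $Ke=0$. Also
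$eK\subseteq K\cap eS=0$, since $\Phi(ev)=\rho v$ is nonzero for $0\neq v\in S$
by Lemma \ref{lem.dual}. Hence $KI=IK=0$. It follows that $I\cap K$ is killed by
$I+K\supseteq B_{\geq m}$, so $I\cap K=0$ by Lemma \ref{lem.basic}(3).

Consider the projection $p:I\oplus K\to I\subseteq B$, which is a bimodule map of
degree $0$. Since $\Ext^1_B(B/(I\oplus K),B)=0$, there is
$z=\sum_gc_gg\in B_0=kG$ with $p(x)=zx$ for all $x\in I\oplus K$. For homogeneous
$s\in S$ and $x\in B_{\geq m}$, we have $(zs-sz)x=p(sx)-sp(x)=0$. By Lemma
\ref{lem.basic}(3) once more,
$$0=zs-sz=\sum_gc_g\,(g(s)-s)\,g.$$
Each $g\neq1$ moves some $s$, so $z$ is a scalar. As $ze=p(e)=e$, we get $z=1$,
and so $K=p(K)=0$.
\end{proof}

\begin{theorem}\label{thm.main}
Suppose that $S$ is a noetherian AS-regular algebra of dimension $d\geq2$ and
that $G\leq\HSL(S)$ is a finite subgroup of order invertible in $k$. The
following four conditions are equivalent.
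\begin{enumerate}
\item The group $G$ is ample for $S$.
\item The algebra $S^G$ is a graded isolated singularity, and the graded algebra
homomorphism $\Phi:S*G\to\uEnd_{S^G}(S)$ is bijective.
\item $\dim_kS*G/(e)<\infty$.
\item The algebra $S^G$ is a graded isolated singularity.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm.ample} gives (1) $\Leftrightarrow$ (3), and Theorem
\ref{thm.aus} gives (3) $\Rightarrow$ (2). The implication (2) $\Rightarrow$ (4)
is trivial, and Theorem \ref{thm.key} gives (4) $\Rightarrow$ (3).
\end{proof}

\begin{remark}
The implication (4) $\Rightarrow$ (3) fails without the hypothesis
$G\leq\HSL(S)$. Let $S=k[x,y]$ in characteristic different from $2$, and let $G$
be generated by $g:x\mapsto-x,\ y\mapsto y$. Then $S^G=k[x^2,y]$ has finite global
dimension, but $x\mapsto0$, $y\mapsto y$, $g\mapsto-1$ defines a surjection
$S*G/(e)\to k[y]$.
\end{remark}

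\subsection{Beilinson Algebras}

We finish with \cite[Theorem 3.14]{MU}, for which $G$ need not lie in $\HSL(S)$.
The Beilinson algebra $\nabla S=\End_S\big(\bigoplus_{i=0}^{\ell-1}S(i)\big)$ is
the matrix algebra $(S_{i-j})_{0\leq i,j<\ell}$, and $G$ acts on it entrywise.
The proof is Beilinson's argument \cite{Be}, which was extended to AS-regular
algebras in \cite{MM}. By Lemma \ref{lem.basic}, it applies to $B$ without first
showing that $B$ is AS-regular over $kG$.

\begin{theorem}\label{thm.tilt}
If $G\leq\GrAut S$ is ample for $S$, then $\cD^b(\tails S^G)$ has the tilting
object $\bigoplus_{i=0}^{\ell-1}\pi S(i)$. Its endomorphism algebra is
$$(\nabla S)*G\cong\End_{S^G}\Big(\bigoplus_{i=0}^{\ell-1}S(i)\Big),$$
and $\cD^b(\tails S^G)\cong\cD^b(\fmod(\nabla S)*G)$.
\end{theorem}

\begin{proof}
Put $\Lambda=(B_{i-j})_{0\leq i,j<\ell}\cong(\nabla S)*G$. By Theorems
\ref{thm.ample} and \ref{thm.aus}, applying $\Phi$ to each entry gives the
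displayed isomorphism. The equivalence $\tails B\cong\tails R$ sends
$\cT=\bigoplus_{i=0}^{\ell-1}\pi B(i)$ to $\bigoplus_{i=0}^{\ell-1}\pi S(i)$, so
we may work with $\cT$.

As an $S$-module, $B/B_{\geq m}$ has composition factors $k(-a)$ with $a\geq0$.
By Lemma \ref{lem.basic}(2), all $\uExt^q_B(B/B_{\geq m},B)$ are therefore
concentrated in degrees $\leq-\ell$. So \eqref{eq.AZ} gives
$$\Ext^q_{\Tails B}(\pi B,\pi B(j))\cong\Ext^q_B(B,B(j))
\qquad(q\geq0,\ j>-\ell).$$
Thus $\End(\cT)\cong\Lambda$ and $\Ext^q(\cT,\cT)=0$ for $q>0$.

Let $0\to F_d\to\cdots\to F_0\to k\to0$ be the minimal free resolution over $S$.
Its $S$-dual is the minimal free resolution of the left module $k(\ell)$. Hence
$F_0=S$, $F_d=S(-\ell)$, and the other terms are sums of modules $S(-a)$ with
$0<a<\ell$. Applying the exact functor $\pi(-\otimes_SB)$, which kills $k$, we
see that any $\ell$ consecutive shifts of $\pi B$ generate the preceding shift
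and the following one. The thick subcategory generated by $\cT$ therefore
contains every $\pi B(j)$. By Lemma \ref{lem.basic}(2), it is all of
$\cD^b(\tails B)$. So $\cT$ is a tilting object.

By the vanishing of the higher Ext groups and induction on the lengths of
complexes, the natural functor
$\cK^b(\proj\Lambda)\cong\cK^b(\add\cT)\to\cD^b(\tails B)$ is fully faithful.
Idempotents split in $\cK^b(\proj\Lambda)$, so the image is thick and the functor
is an equivalence. Finally, $\Lambda$ is triangular with semisimple diagonal
entries $kG$. It therefore has finite global dimension, and
$\cK^b(\proj\Lambda)\cong\cD^b(\fmod\Lambda)$.
\end{proof}

\end{document}
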